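\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}
\title{New Upper and Lower Bounds for Balanced Fair Division\\
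and Generalized Kneser Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Q_c$ be the largest number of agents with monotone valuations,
placed in two fixed groups, for which indivisible goods can always be
split into bundles of nearly equal size that are envy-free up to $c$
goods. Alipour and Jafari proved $Q_1=5$ and $Q_2\ge9$. For large $c$
the known bounds were about $c^2/(4\ln c)$ and $8c^2$. We prove
\[
       \bigl(4/\pi^2-o(1)\bigr)c^2\le Q_c\le\bigl(4+o(1)\bigr)c^2,
\]
together with $Q_3\ge14$, $Q_4\ge20$ and $Q_5\ge26$.

These are statements about the chromatic number of the generalized
Kneser graph $\mathrm{KG}(2n,n,c+1)$. For $c\ge2$ we color this graph with
$h$ colors, given a Hadamard matrix of order $h$ with $4c^2\le h\le2n$;
the known construction takes $2h$ colors. The explicit lower bounds come
from a contractible space of random orders whose spectral gaps are at
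least those of the uniform order. This also gives short proofs of the
six- and ten-color theorems of Alipour and Jafari. The quadratic lower
bound comes from a Dirac-type operator on the cube. The value of $Q_2$
remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set of indivisible goods is to be shared between two nonempty groups
of agents, fixed beforehand. The members of a group enjoy one common
bundle, and each of them judges bundles by a monotone valuation of her
own. An allocation is \emph{balanced} if the bundle sizes are equal or
consecutive. It is EF$c$ if any envy that an agent has can be removed
by deleting at most $c$ goods from the other bundle. Write $Q_c$ for
the largest $q$ such that every instance with at most $q$ agents, for
any two groups and any number of goods, has a balanced EF$c$ allocation.

Alipour and Jafari \cite{AJ26} proved that $Q_1=5$ and $9\le Q_2\le13$.
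We extend their guarantees to every allowance $c$, and determine $Q_c$
asymptotically up to a factor of $\pi^2$.

\begin{theorem}[Agent thresholds]\label{thm:fair}
\leavevmode
\begin{enumerate}[(a)]
\item $Q_3\ge14$, $Q_4\ge20$ and $Q_5\ge26$. For every $c\ge3$ one has
$Q_c\ge4c+2$ and $Q_c\ge\lfloor(c+1)^2/4\rfloor$.
\item If $c\ge2$ and there is a Hadamard matrix of order $h\ge4c^2$,
then $Q_c<h$.
\item $(4/\pi^2-o(1))\,c^2\le Q_c\le(4+o(1))\,c^2$ as $c\to\infty$.
\end{enumerate}
\end{theorem}

\paragraph{The chromatic results.}
The graph $G_{n,r}=\mathrm{KG}(2n,n,r)$ joins two $n$-subsets of $[2n]$
when they have fewer than $r$ elements in common. By the correspondence
of Kyropoulou, Suksompong and Voudouris \cite{KSV}, recalled in
Section~\ref{sec:fair}, Theorem~\ref{thm:fair} concerns the chromatic
number $\chi(G_{n,c+1})$. Let $T_d$ be the Chebyshev polynomial of
degree $d$. For $q\ge4$ put
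\begin{equation}\label{eq:xq}
 \rho_q^2=\Bigl(1-\frac1{\lfloor q/2\rfloor}\Bigr)
          \Bigl(1-\frac1{\lceil q/2\rceil+1}\Bigr),
 \qquad x_q=\frac2{\rho_q^2}-1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge r\ge2$.
\begin{enumerate}[(a)]
\item If $q\ge4$ and $T_{r-1}(x_q)>q-1$, then $\chi(G_{n,r})>q$. This
gives the new lower bounds in Table~\ref{tab:bounds}.
\item For every integer $b$ with $2\le b\le r$,
\[
 \chi(G_{n,r})>\cot^2\Bigl(\frac{\pi}{2(r-b+2)}\Bigr)
               \Bigl(1-\tan^2\frac{\pi}{2b+2}\Bigr).
\]
Moreover $\chi(G_{n,r})>r^2/4$, and
$\chi(G_{n,r})\ge\frac4{\pi^2}r^2-O(r^{4/3})$ uniformly in $n$.
\item If $r\ge3$ and there is a Hadamard matrix of order $h$ with
$4(r-1)^2\le h\le2n$, then $\chi(G_{n,r})\le h$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{@{}lccccccccc@{}}
\toprule
$r$ &2&3&4&5&6&7&8&9&10\\
\midrule
earlier lower bound \cite{AJ26,Dan} &6&10&10&10&12&14&16&18&20\\
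Theorem~\ref{thm:main}(a) &6&10&\textbf{15}&\textbf{21}&\textbf{27}
 &\textbf{34}&\textbf{42}&\textbf{50}&\textbf{59}\\
upper bound for large $n$ &6&14&36&64&100&144&196&256&324\\
\bottomrule
\end{tabular}
\caption{Bounds on $\chi(G_{n,r})$. The upper bounds $6$ and $14$ are from
\cite{BCK}. The others are instances of Theorem~\ref{thm:main}(c), since
every multiple of four below $668$ is a Hadamard order \cite{KT}.}
\label{tab:bounds}
\end{table}

\paragraph{Earlier bounds.}
Daneshpajouh \cite{Dan} proved $\chi(G_{n,r})\ge2r$. Alipour and Jafari
\cite{AJ26} obtained $6$ for $r=2$, as conjectured in \cite{JA}, and $10$
for $r=3$. From the non-additive discrepancy theorem of \cite{HMMS,DF}
they also derived $\chi(G_{n,r})>r^2/(4\ln r+2)$, and they asked about
the bound $4r-2$ for small $r\ge4$. By a different method from the one
they propose, we obtain at least $4r-1$ for every $r\ge4$.

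The best general upper bound was that of Balogh, Cherkashin and Kiselev
\cite{BCK}. Their abstract quotes $(4+o(1))r^2$ colors. The theorem they
prove, however, uses $2h$ colors for a Hadamard order $h>4r^2$, which is
$(8+o(1))r^2$; it is quoted in this form in \cite{AJ26}. Their coloring
spends two colors on each row of the matrix. Part~(c) keeps one color
per row and shows that all the sets left over fit into a single
further color.

\paragraph{The two lower-bound methods.}
The box-complex index bound gives at most $4r-3$ colors when
$n\ge2r-1$ \cite[Theorem~1.3]{AJ26}, and neither of our arguments uses it.
For part~(a), the Borsuk--Ulam theorem produces a random $n$-set, with
at most $q$ undetermined elements, for which each color is as likely
on the set as on its complement. A spectral gap then shows that each
color has probability less than $1/q$. The main task is to build a
continuous family of such random sets without any loss in the gap.
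For part~(b), a coloring with few colors would let us deform a
topologically nontrivial family of signed adjacency matrices of the cube
to a constant family, through invertible matrices.

\paragraph{Related perspectives.}
Borsuk--Ulam followed by random rounding is the strategy of
\cite{HMMS,DF}, where the rounding is independent. Our random orders
belong to the repeated insertion model \cite{DPR}, and the use of
Chebyshev polynomials to bound distant sets is standard \cite{DH}.
The signed cube is the one used by Huang \cite{Huang}, and its
topological invariant is the classical one of Clifford modules
\cite{ABS}. The tangent potential of Section~\ref{sec:quadratic} is
borrowed from the Dirac-operator proofs of Gromov's band and cube
inequalities \cite{Zeidler,WXY}. Proposition~\ref{prop:balance} is a
statement of Spencer's type \cite{Spencer} for non-additive functions,
of the kind asked for in \cite{HMMS}. For additive functions, related
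energy estimates appear in the recent work on the Koml\'os problem
\cite{GFL,AS}.

\paragraph{Open problems.}
We do not determine $\chi(G_{n,3})$, and we improve neither of its
bounds $10$ and $14$. At $r=3$ the test in part~(a) fails for $q=10$,
since $T_2(x_{10})=7$, and part~(c) gives sixteen colors. We also do not
know whether $Q_c/c^2$ converges; its limit points lie in $[4/\pi^2,4]$.

\paragraph{Reading the paper.}
Section~\ref{sec:fair} deduces Theorem~\ref{thm:fair} from
Theorem~\ref{thm:main}. Sections~\ref{sec:small}, \ref{sec:quadratic}
and~\ref{sec:upper} prove parts (a), (b) and (c) of the latter. The three
methods are independent, and none needs a computer.

\section{From chromatic bounds to agent thresholds}\label{sec:fair}

An agent with monotone valuation $u$, whose group receives $P$ while the
other group receives $P'$, finds the allocation EF$c$ if
$u(P)\ge u(P'\sm R)$ for some $R\subseteq P'$ with $|R|\le c$.
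We quote two results.

\begin{theorem}[{\cite[Theorem~2.1]{AJ26}; \cite{KSV} for $c=1$}]
\label{thm:threshold}
Let $n>c\ge1$ and $q_1,q_2\ge1$. For $2n$ goods and groups of sizes
$q_1$ and $q_2$, every profile of monotone valuations has a balanced
EF$c$ allocation if and only if $q_1+q_2<\chi(G_{n,c+1})$.
\end{theorem}

\begin{lemma}[{\cite[Theorem~3.1]{JA}; see \cite[Lemma~10.2]{AJ26}}]
\label{lem:monotone}
If $n\ge m\ge r$, then $\chi(G_{n,r})\le\chi(G_{m,r})$.
\end{lemma}

With at most $2c$ goods, every balanced allocation is EF$c$. An odd
number of goods is made even by adding a worthless good, which is
discarded afterwards. Hence, as observed in \cite{AJ26} for $c=2$,
\begin{equation}\label{eq:Qc}
                  Q_c=\min_{n>c}\chi(G_{n,c+1})-1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Put $r=c+1$ and use \eqref{eq:Qc}. The three numerical values are in
Table~\ref{tab:bounds}, and $Q_c\ge\lfloor r^2/4\rfloor$ follows from
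$\chi(G_{n,r})>r^2/4$. Next, $\chi(G_{n,r})\ge4r-1$ for all $r\ge4$.
For $r\le10$ this is in the table. For $11\le r\le15$ the graph
$G_{n,r}$ contains $G_{n,10}$, which needs $59$ colors. For $r\ge16$ one
has $r^2/4\ge4r$. This proves (a).

Part (b) is Theorem~\ref{thm:main}(c) with $n=h/2$. For every odd prime
$p$, Paley's constructions \cite{Paley} give a Hadamard matrix of order
$2(p+1)$. By the prime number theorem we can therefore take
$h=(4+o(1))c^2$. With Theorem~\ref{thm:main}(b), this proves (c).
\end{proof}

From now on $n\ge r$. A family $\cA$ of $n$-sets is then independent in
$G_{n,r}$ exactly when it is \emph{$r$-intersecting}, that is,
$|A\cap B|\ge r$ for all $A,B\in\cA$.

\section{The explicit lower bounds}\label{sec:small}

This section proves Theorem~\ref{thm:main}(a). We define a class of
random orders for which color classes are small, show that this class is
contractible, and apply the Borsuk--Ulam theorem on the permutohedron.

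\subsection{Mixing orders}
For a random linear order on an $N$-element set, let $A_k$ be the set of
its first $k$ elements. For $1\le k\le N$ put
\[
 \rho_{N,k}=\sqrt{\Bigl(1-\frac1k\Bigr)\Bigl(1-\frac1{N+1-k}\Bigr)} .
\]
Thus $\rho_{N,k}=\rho_{N,N+1-k}$, and $\rho_q=\rho_{q,\lfloor q/2\rfloor}$
in \eqref{eq:xq}.

\begin{definition}
The order is \emph{mixing} if, for every $1\le k\le N$ and all real
functions $f,g$,
\begin{equation}\label{eq:mixing}
 2\Cov\bigl(f(A_k),g(A_{k-1})\bigr)\le
 \rho_{N,k}\bigl(\Var f(A_k)+\Var g(A_{k-1})\bigr).
\end{equation}
\end{definition}

By rescaling $f$ and $g$, this says that the correlation between a function
of $A_k$ and a function of $A_{k-1}$ is at most $\rho_{N,k}$.
The reversal of a mixing order is mixing. So is the
\emph{concatenation} of two independent mixing orders on disjoint sets,
in which the first set is placed before the second. Indeed, each step of
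the concatenation is a step of one of the two orders, and neither $k$
nor $N+1-k$ decreases.

\begin{lemma}[Color classes are small]\label{lem:small}
Let $q\ge4$. Suppose that a random order on $[2n]$ is a concatenation of
independent mixing orders on blocks of at most $q$ elements. If $\cA$ is
$r$-intersecting and $\Pr(A_n\in\cA)=\Pr(A_n^c\in\cA)=u$, then
\[
                       u\le\frac1{1+T_{r-1}(x_q)} .
\]
\end{lemma}

\begin{proof}
Let $\cB=\{A:A^c\in\cA\}$. For $A\in\cA$ and $B\in\cB$ we have
$|A\sm B|=|A\cap B^c|\ge r$. In particular $u=0$ if $A_n$ is
deterministic. Otherwise $A_n$ consists of a fixed set and the first $k$
elements of a block of size $N\le q$, where $0<k<N$.

Put $Y=A_{n-1}$ if $k\le N/2$, and $Y=A_{n+1}$ otherwise. Correlations
between functions of $A_n$ and of $Y$ are at most $\rho_{N,k}$ in the first
case, and at most $\rho_{N,k+1}=\rho_{N,N-k}$ in the second. Both numbers
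are at most $\rho_{N,\lfloor N/2\rfloor}\le\rho_q$. Consider the operator
\[
              Pf=\E\bigl[\,\E[f(A_n)\mid Y]\bigm|A_n\bigr]
\]
on $L^2$ of the law of $A_n$. It is self-adjoint, it fixes the constants,
and its spectrum on functions of mean zero lies in $[0,\rho_q^2]$.
One step of $P$ exchanges at most one element.

The polynomial $p(t)=T_{r-1}(2t/\rho_q^2-1)$ has degree $r-1$, so the
matrix $p(P)$ vanishes on $\cA\times\cB$. Also $|p|\le1$ on
$[0,\rho_q^2]$. Splitting both indicator functions into their means and
their parts of mean zero gives
\[
 0=\langle\one_\cA,p(P)\one_\cB\rangle\ge u^2\,T_{r-1}(x_q)-u(1-u).\qedhere
\]
\end{proof}

\subsection{Inserting one element}
Fix a mixing order on $N-1$ elements, and insert a new element $z$ at an
independent random position. We describe this position by the vector
\[
 F=(F_0,\dots,F_N),\qquad 0=F_0\le F_1\le\dots\le F_N=1,
\]
where $F_k$ is the probability that $z$ is among the first $k$ elements of
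the new order. Call $F$ \emph{admissible} if the new order is mixing.
For $0\le t\le1$ define such a vector $G^t$ by
\[
           G^t_k=\frac{tk}{tk+(1-t)(N-k)}\qquad(0<k<N).
\]
Then $G^0$ puts $z$ last, $G^{1/2}$ puts it in a uniform position, and
$G^1$ puts it first.

\begin{lemma}[Insertion]\label{lem:insert}
Every $G^t$ is admissible, and the coordinatewise maximum of two
admissible vectors is admissible.
\end{lemma}

\begin{proof}
The steps $k=1$ and $k=N$ of \eqref{eq:mixing} involve a deterministic set
and hold automatically. Fix $2\le k\le N-1$, and put $l=N+1-k$ and
$\rho=\rho_{N,k}$. For real random variables $U,V$ write
\[
              \cQ(U,V)=\rho(\Var U+\Var V)-2\Cov(U,V).
\]

\step{Step 1 (two conditions).}
Write $A_j$ and $A'_j$ for the initial segments of the old and new orders,
and put $\alpha=F_{k-1}$, $\beta=F_k-F_{k-1}$ and $\gamma=1-F_k$. With
these three probabilities, the pair $(A'_k,A'_{k-1})$ equals
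\[
 (A_{k-1}\cup\{z\},\,A_{k-2}\cup\{z\}),\qquad
 (A_{k-1}\cup\{z\},\,A_{k-1}),\qquad (A_k,\,A_{k-1}).
\]
Given $f$ and $g$, put
\[
 f_1=f(A_{k-1}\cup\{z\}),\quad f_0=f(A_k),\quad
 g_1=g(A_{k-2}\cup\{z\}),\quad g_0=g(A_{k-1}).
\]
These four functions can be prescribed independently. By the law of total
covariance,
\[
 \cQ\bigl(f(A'_k),g(A'_{k-1})\bigr)
 =\alpha\,\cQ(f_1,g_1)+\beta\,\cQ(f_1,g_0)+\gamma\,\cQ(f_0,g_0)
   +\cQ(\bar f,\bar g),
\]
where $\bar f$ and $\bar g$ are the conditional means given which of the
three cases occurs. They are arbitrary functions of the indicators of
$z\in A'_k$ and of $z\in A'_{k-1}$, respectively. These indicators have
covariance $\alpha\gamma$ and variances $(\alpha+\beta)\gamma$ and
$\alpha(\beta+\gamma)$.

Take the four functions first constant, and then of mean zero. This shows
that step $k$ of the new order satisfies \eqref{eq:mixing} if and only if
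\begin{align}
 F_{k-1}(1-F_k)&\le\rho^2F_k(1-F_{k-1}),\label{eq:M}\\
 \alpha\,\cQ(f_1,g_1)+\beta\,\cQ(f_1,g_0)+\gamma\,\cQ(f_0,g_0)&\ge0
 \qquad\text{for all }f_1,f_0,g_1,g_0.\label{eq:V}
\end{align}

Let $s$ and $s'$ be the standard deviations of $f_1$ and $g_0$. The old
order is mixing, and
\[
 \frac{\rho_{N-1,k-1}^2}{\rho^2}=1-\frac1{(k-1)^2},\qquad
 \frac{\rho_{N-1,k}^2}{\rho^2}=1-\frac1{(l-1)^2}.
\]
Minimizing over the standard deviations of $g_1$ and $f_0$, and using
Cauchy--Schwarz for the middle term, we get
\begin{equation}\label{eq:three}
 \cQ(f_1,g_1)\ge\frac{\rho s^2}{(k-1)^2},\quad
 \cQ(f_1,g_0)\ge\rho(s^2+s'^2)-2ss',\quad
 \cQ(f_0,g_0)\ge\frac{\rho s'^2}{(l-1)^2}.
\end{equation}

\step{Step 2 (maxima).}
Both conditions concern the interval $[F_{k-1},F_k]$. Condition
\eqref{eq:M} persists when this interval is enlarged. Condition
\eqref{eq:V} persists when it is shrunk: then $\alpha$ and $\gamma$
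increase and $\beta$ decreases, and by \eqref{eq:three} only the middle
term can be negative. The interval of the maximum of two vectors either
equals one of their two intervals, or contains one and is contained in
the other. In each case it satisfies both conditions.

\step{Step 3 (the path $G^t$).}
For $t\in\{0,1\}$ we have $\beta=\alpha\gamma=0$, and both conditions hold.
Otherwise put $\lambda=t/(1-t)$. Since
$G^t_j/(1-G^t_j)=\lambda j/(N-j)$, condition \eqref{eq:M} holds with
equality. Direct substitution gives
\[
 \frac\alpha\beta=\frac{(k-1)(\lambda k+N-k)}N,\qquad
 \frac\gamma\beta=\frac{(l-1)(\lambda^{-1}l+N-l)}N .
\]
By \eqref{eq:three}, the left side of \eqref{eq:V}, divided by $\beta$, is
therefore at least
\[
 \rho\,\frac k{k-1}\,\frac{N-1+\lambda}N\,s^2+
 \rho\,\frac l{l-1}\,\frac{N-1+\lambda^{-1}}N\,s'^2-2ss' .
\]
The coefficients of $s^2$ and $s'^2$ have product
$(N-1+\lambda)(N-1+\lambda^{-1})/N^2\ge1$. So the expression is nonnegative.
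\end{proof}

\subsection{A contractible space of orders}
A \emph{scheme} on a nonempty set $B\subseteq[2n]$ inserts the elements of
$B$ in increasing order, at independent random positions. It is given by
one vector $F$ for each element. The schemes thus form a product of
simplices, on which the law of the resulting order depends continuously.
Let $\cG(B)$ be the space of schemes for which the order obtained after
each insertion is mixing.

\begin{lemma}\label{lem:contractible}
The space $\cG(B)$ is contractible.
\end{lemma}

\begin{proof}
It is a point if $|B|=1$. Otherwise replace the vector $F$ of the largest
element by $\max(F,G^t)$, and let $t$ run from $0$ to $1$. By
Lemma~\ref{lem:insert} this stays in $\cG(B)$. It starts at $F$ and ends at
$G^1$. So it is a deformation retraction onto a copy of
$\cG(B\sm\{\max B\})$, and induction applies.
\end{proof}

Reversing the order is a continuous involution on schemes, given by
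$F_k\mapsto1-F_{N-k}$ at each insertion, and it preserves $\cG(B)$.
The concatenation of schemes on disjoint sets $B'$ and $B''$ is a scheme on
$B'\cup B''$: the position of an element of $B''$ is shifted by the number
of smaller elements of $B'$. Every intermediate order is a concatenation
of intermediate orders, so this embeds $\cG(B')\times\cG(B'')$ in
$\cG(B'\cup B'')$.

For an ordered partition $\sigma=(B_1,\dots,B_s)$ of $[2n]$, let
$C(\sigma)\cong\prod_j\cG(B_j)$ be the space of concatenated schemes.
It is contractible, it contains $C(\tau)$ for every ordered refinement
$\tau$ of $\sigma$, and reversal maps it onto the space of the reversed
partition.

\subsection{Finishing the explicit bounds}
Suppose that $T_{r-1}(x_q)>q-1$, and that $\cA_1,\dots,\cA_q$ are the classes
of a proper coloring of $G_{n,r}$. By Lemma~\ref{lem:monotone} we may
assume $2n>q$.

The faces of the permutohedron on $[2n]$ are the ordered partitions
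$\sigma$. The face $\sigma$ has dimension $\sum_j(|B_j|-1)$, its own faces
are its refinements, and the central symmetry is reversal. Let $K$ be the
$(q-1)$-skeleton. It is $(q-2)$-connected, reversal acts freely on it, and
its faces have blocks of at most $q$ elements.

There is a continuous map from $K$ to the schemes on $[2n]$ which commutes
with reversal and sends each face $\sigma$ into $C(\sigma)$. We construct
it by increasing dimension. For one face $\sigma$ in each opposite pair,
the boundary is already mapped into the contractible space $C(\sigma)$,
so the map extends over $\sigma$. Symmetry defines it on the opposite face.

For each point of $K$, put $u_i=\Pr(A_n\in\cA_i)$ and
$v_i=\Pr(A_n^c\in\cA_i)$. Reversal exchanges $u_i$ and $v_i$. By the
Borsuk--Ulam theorem \cite[Proposition~5.3.2]{Matousek}, the odd map
$(u_i-v_i)_{i<q}$ from $K$ to $\R^{q-1}$ has a zero. Since
$\sum_iu_i=\sum_iv_i=1$, at this point $u_i=v_i$ for all $i\le q$.
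Lemma~\ref{lem:small} gives $u_i<1/q$ for every $i$, a contradiction.

The following values verify the middle row of Table~\ref{tab:bounds}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lccccccccc@{}}
\toprule
$r$ &2&3&4&5&6&7&8&9&10\\
$q$ &5&9&14&20&26&33&41&49&58\\
$x_q$ &$\frac{13}3$&$\frac{11}5$&$\frac53$&$\frac{13}9$&$\frac43$
 &$\frac{107}{85}$&$\frac{481}{399}$&$\frac{673}{575}$&$\frac87$\\
$T_{r-1}(x_q)>$ &4.3&8.6&13.5&19.1&26.6&34.3&41.2&50.0&58.0\\
\bottomrule
\end{tabular}
\end{center}
The first two columns are the six- and ten-color theorems of \cite{AJ26}.

\section{The quadratic lower bound}\label{sec:quadratic}

The preceding proof treats the colors one at a time, and its final union
bound costs logarithmic factors when $r$ is large. Here all the colors
enter one operator.

\subsection{A family that cannot be made constant}
The following lemma is classical \cite{ABS}; we include a proof.

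\begin{lemma}\label{lem:clifford}
Let $N\ge3$ be odd. Let $D_1,\dots,D_N$ be pairwise anticommuting Hermitian
involutions of a nonzero finite-dimensional complex space, and suppose
that $D_1\cdots D_N$ is a scalar. Then the family $D(w)=\sum_jw_jD_j$,
$w\in S^{N-1}$, has no piecewise smooth homotopy to a constant family
through invertible Hermitian matrices.
\end{lemma}

\begin{proof}
For a smooth family $M$ of invertible Hermitian matrices, let
$J=M(M^2)^{-1/2}$ and $\omega=\tr\bigl(J(dJ)^{N-1}\bigr)$. Since $J^2=1$,
the matrix $J$ anticommutes with $dJ$, and so with its odd power $(dJ)^N$.
Hence $d\omega=\tr(dJ)^N=0$. By Stokes' theorem, $\int_{S^{N-1}}\omega$ is
invariant under homotopy, and it vanishes for a constant family.

For $M=D(w)$ we have $J=D(w)$ on the sphere. Stokes' theorem on the unit
ball $B$, applied to the linear map $w\mapsto D(w)$, gives
\[
 \int_{S^{N-1}}\omega=\int_B\tr(dD)^N
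       =N!\,\tr(D_1\cdots D_N)\operatorname{vol}(B)\ne0.\qedhere
\]
\end{proof}

\subsection{Balancing odd functions}
Call $g:2^{[N]}\to\Z$ \emph{odd} if $g(X^c)=-g(X)$, and \emph{Lipschitz}
if adding or deleting one element changes $g$ by at most one.

\begin{proposition}\label{prop:balance}
Let $g_1,\dots,g_m:2^{[N]}\to\Z$ be odd Lipschitz functions, and let
$t_1,\dots,t_m$ be positive integers with
\[
                 \sum_{i=1}^m\tan^2\frac{\pi}{2t_i+2}\le1 .
\]
Then some $X\subseteq[N]$ has $|g_i(X)|<t_i$ for every $i$.
\end{proposition}

\begin{proof}
By adding elements on which no $g_i$ depends, we may assume that $N\ge3$ is
odd. Truncate each $g_i$ to $[-t_i,t_i]$; it stays odd and Lipschitz.
Suppose that every $X$ has $|g_i(X)|=t_i$ for some $i$.

\step{Step 1 (the operators).}
On complex functions on $2^{[N]}$, define
\[
          (D_j\psi)(X)=(-1)^{|X\cap[j-1]|}\,\psi(X\triangle\{j\}).
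\]
These are pairwise anticommuting Hermitian involutions. For a unit vector
$w\in\R^N$, the matrix $D=\sum_jw_jD_j$ satisfies $D^2=1$, and its nonzero
entries lie on edges of the cube. We identify a function with the operator
of multiplication by it. The parity function $\varepsilon(X)=(-1)^{|X|}$
anticommutes with $D$.

Choose pairwise anticommuting Hermitian involutions
$\gamma_1,\dots,\gamma_m$ of an auxiliary space $W$, and write $D$ also for
$D\otimes1$. Put $\alpha_i=\pi/(2t_i+2)$ and $a_i=\tan\alpha_i$. For
$0\le s\le1$ define
\[
 h_i=a_i\tan(s\alpha_ig_i),\qquad V_s=\sum_i\varepsilon h_i\otimes\gamma_i .
\]
The tangents are finite, because $t_i\alpha_i=\pi/2-\alpha_i$. We have
$V_0=0$ and $V_s^2=\sum_ih_i^2$. At $s=1$, the equality $|g_i|=t_i$ gives
$|h_i|=1$. Hence $V_1^2\ge1$.

\step{Step 2 ($D+V_s$ is invertible).}
Expanding the square gives
\begin{equation}\label{eq:square}
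 (D+V_s)^2=1+\sum_i\bigl(h_i^2+\varepsilon[h_i,D]\otimes\gamma_i\bigr),
\end{equation}
where $[h,D]=hD-Dh$. Fix $i$, drop it from the notation, and put
$C=1/\cos(s\alpha g)$. Along an edge $XY$ of the cube,
$g(X)-g(Y)\in\{0,\pm1\}$. The subtraction formula for the tangent therefore
gives
\[
                    [h,D]=a\sin(s\alpha)\;C\,[g,D]\,C .
\]
For the same reason, the unitary $U=e^{\mathrm i\pi g/2}$ satisfies
$UDU^*-U^*DU=2\mathrm i\,[g,D]$. Thus $\|[g,D]\|\le1$, and the Hermitian
operator $\varepsilon[h,D]\otimes\gamma$ is at least $-a\sin\alpha\,C^2$.
Since $h^2=a^2C^2-a^2$, the corresponding summand of \eqref{eq:square} is at
least
\[
                    a(a-\sin\alpha)\,C^2-a^2>-a^2 .
\]
Consequently $(D+V_s)^2>1-\sum_ia_i^2\ge0$.

\step{Step 3 (the contradiction).}
For $0\le\tau<1$ the operator $\tau D+V_1$ is invertible as well, because
$\|\tau D\|<1$ and $V_1^2\ge1$. Increasing $s$ from $0$ to $1$, and then
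decreasing $\tau$ from $1$ to $0$, deforms the family $D$ to the constant
family $V_1$ through invertible Hermitian operators.

Let $\Gamma=D_1\cdots D_N$. As $N$ is odd, $\Gamma$ commutes with every
$D_j$. It sends the basis vector at $X$ to a multiple of the one at $X^c$.
Both $\varepsilon$ and $h_i$ are odd functions, so $\varepsilon h_i$ is
invariant under complementation and commutes with $\Gamma$. The whole
deformation therefore restricts to $E\otimes W$, where $E$ is an eigenspace
of $\Gamma$. On this space $D_1\cdots D_N$ is a scalar, which contradicts
Lemma~\ref{lem:clifford}.
\end{proof}

\subsection{Finishing the quadratic bound}
Let $\cA_1,\dots,\cA_q$ be the nonempty classes of a proper coloring of
$G_{n,r}$. For $X\subseteq[2n]$ put
\[
 f_i(X)=\min_{A\in\cA_i}|X\triangle A|,\qquad
 g_i(X)=\frac{f_i(X^c)-f_i(X)}2,\qquad g_0(X)=|X|-n .
\]
Both $f_i(X)$ and $f_i(X^c)$ have the parity of $|X|-n$. So
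$g_0,g_1,\dots,g_q$ are integer-valued, odd and Lipschitz.

Suppose that $|g_0(X)|\le b-1$. Choose an $n$-set $A$ with
$|X\triangle A|\le b-1$, and let $i$ be its color. Then $f_i(X)\le b-1$.
For every $B\in\cA_i$,
\[
 |X^c\triangle B|\ge|A^c\triangle B|-(b-1)=2|A\cap B|-(b-1)\ge2r-(b-1).
\]
Hence $g_i(X)\ge r-b+1$. The conclusion of Proposition~\ref{prop:balance}
thus fails for $t_0=b$ and $t_1=\dots=t_q=r-b+1$, and so does its
hypothesis:
\[
        \tan^2\frac{\pi}{2b+2}+q\tan^2\frac{\pi}{2(r-b+2)}>1 .
\]
This is the displayed bound of Theorem~\ref{thm:main}(b).

Now use $\cot^2x\ge x^{-2}-1$. The choice $b=2$ gives
$q>8r^2/(3\pi^2)-2/3$, which exceeds $r^2/4$ for $r\ge6$. For $r\le5$ the
inequality $q>r^2/4$ follows from Table~\ref{tab:bounds}. The choice
$b=\lceil r^{1/3}\rceil$ gives
\[
 q>\Bigl(\frac4{\pi^2}(r-b+2)^2-1\Bigr)\bigl(1-O(b^{-2})\bigr)
   =\frac4{\pi^2}r^2-O(r^{4/3}).
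\]

\section{The Hadamard coloring with $h$ colors}\label{sec:upper}

We prove Theorem~\ref{thm:main}(c). Put $c=r-1\ge2$. Let $H$ be a Hadamard
matrix of order $h\ge4c^2$ whose first row and first column consist of ones.
By Lemma~\ref{lem:monotone} we may take $2n=h$. Encode an $n$-set $A$ by the
vector $x\in\{\pm1\}^h$ that is positive on $A$, and write
$x(S)=\sum_{j\in S}x_j$.

For $2\le i\le h$ let $B_i=\{j:H_{ij}=1\}$. This set contains $1$ and has
even size $h/2$. Since $x([h])=0$, we have $(Hx)_1=0$ and $(Hx)_i=2x(B_i)$.
Let $y$ encode another $n$-set $A'$. The column sums and the orthogonality
of $H$ give
\begin{equation}\label{eq:moments}
 \sum_{i=2}^hx(B_i)=\frac h2\,x_1,\qquad
 \sum_{i=2}^hx(B_i)\,y(B_i)=\frac h4\langle x,y\rangle
      =h\,|A\cap A'|-\frac{h^2}4 .
\end{equation}

\paragraph{One color for each row.}
Put $S_i=B_i$ if $r$ is even, and $S_i=B_i\sm\{1\}$ if $r$ is odd. Then
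$x(S_i)\equiv r\pmod2$. Give $A$ the least color $i\in\{2,\dots,h\}$ with
$x(S_i)\ge r$, if there is one. As in \cite{BCK}, two sets with the same
color $i$ satisfy
\[
 |A\cap A'|\ge|A\cap S_i|+|A'\cap S_i|-|S_i|=\frac{x(S_i)+y(S_i)}2\ge r .
\]

\paragraph{One color for everything else.}
Give color $1$ to all remaining sets. By parity, such a set has
$x(S_i)\le c-1$ for every $i$. Equivalently, $x(B_i)\le p_x$ for every $i$,
where
\[
 p_x=\begin{cases}c-1,& r\text{ even},\\ c-1+x_1,& r\text{ odd}.\end{cases}
\]
If $A$ and $A'$ both have color $1$, then \eqref{eq:moments} gives
\begin{equation}\label{eq:product}
 0\le\sum_{i=2}^h\bigl(p_x-x(B_i)\bigr)\bigl(p_y-y(B_i)\bigr)
   =\Phi+h\,|A\cap A'|-\frac{h^2}4,
\end{equation}
with $\Phi=(h-1)p_xp_y-\frac h2(p_xy_1+p_yx_1)$. The possible values of
$\Phi$ are bounded as follows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
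\toprule
$r$ & $x_1,\ y_1$ & $\Phi$\\
\midrule
even & arbitrary & at most $(h-1)(c-1)^2+h(c-1)$\\
odd & both $+1$ & $(h-1)c^2-hc$\\
odd & both $-1$ & $(h-1)(c-2)^2+h(c-2)$\\
odd & opposite & $(h-1)c(c-2)+h$\\
\bottomrule
\end{tabular}
\end{center}
Since $c\ge2$, each entry is strictly less than $hc(c-1)$. So
\eqref{eq:product} yields
\[
                 |A\cap A'|>\frac h4-c(c-1)\ge c .
\]
Color $1$ is therefore $r$-intersecting too. The coloring is proper and uses
$h$ colors, which completes the proof of Theorem~\ref{thm:main}.

\end{document}
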